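\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\ri}{\mathrm i}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Wigner Moments and Growth of Sobolev Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
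We give short proofs of the theorems of Liang and Zhao on time-dependent quadratic quantum Hamiltonians: generalized reducibility, the classical-quantum correspondence for Sobolev norms, and the realization of prescribed growth rates by decaying perturbations of the one-dimensional harmonic oscillator. We compare the Sobolev norm with a moment of the squared Wigner function, which is transported by the classical flow. We then build the perturbation one half-period at a time, so that no oscillatory integral has to be estimated. The construction needs weaker hypotheses than the original one, and it gives every rate that a bounded or decaying change of frequency can produce.
\end{abstract}

\maketitle

\section{Introduction}

We study the size, for large times, of the solutions of
\begin{equation}\label{pde}
\frac1\ri\partial_t\psi=H(t,Z)\psi,\qquad t\geq t_0,\qquad \psi(t_0)\in L^2(\R^n).
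\end{equation}
Here $Z$ is the column of operators $D_1,\dots,D_n,X_1,\dots,X_n$, with $D_j=-\ri\partial_{x_j}$ and $X_ju=x_ju$. The Hamiltonian is the sum of three terms:
\begin{itemize}
\item a quadratic term $\CQ_{\CA(t)}(Z):=-\frac12\la Z,\CA(t)\J_nZ\ra$, where $\CA\in C^0([t_0,\infty[,\mathrm{sp}(n,\R))$ and $\J_n:=\left(\begin{smallmatrix}0&\I_n\\-\I_n&0\end{smallmatrix}\right)$;
\item a linear term $\la\ell(t),Z\ra$, where $\ell\in C^0([t_0,\infty[,\R^{2n})$;
\item a scalar term $c(t)$, where $c\in L^1_{\rm loc}([t_0,\infty[,\R)$.
\end{itemize}
The coefficients need not be bounded. The model case is the quantum harmonic oscillator (QHO)
$$\CT:=\CQ_{\J_n}(Z)=\tfrac12\left(-\Delta+|x|^2\right).$$

The four theorems of this introduction are due to Liang and Zhao \cite[Theorems 1.1--1.3 and 1.5]{LZ}, apart from the improvements listed in Remark \ref{rem-compare}. Our purpose is to prove them more simply. No result of \cite{LZ} or of its predecessor \cite{LLZ25} is used in the proofs.

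\subsection{Generalized reducibility}

A common way to analyze (\ref{pde}) is to conjugate it to an autonomous equation, by unitary operators that stay bounded on Sobolev spaces as $t\to\infty$; see \cite{BGMR,LZZ,LLZ22,LLZ25}. This is not always possible. Liang and Zhao observed that the obstruction disappears once the boundedness requirement is dropped.

\begin{thm}[Generalized reducibility]\label{thm-red}
There are unitary operators $\CU(t)$ on $L^2(\R^n)$ such that $\psi(t)=\CU(t)\varphi(t)$ solves (\ref{pde}) if and only if $\frac1\ri\partial_t\varphi=\CT\varphi$.
\end{thm}

This follows at once from the classical formula for the propagator, and here our argument is essentially that of \cite{LZ}. The simplifications concern the three remaining theorems.

\subsection{Growth of Sobolev norms}

For $s\geq0$, let $\CH^s$ be the domain of $\CT^{s/2}$, with the norm
$$\|u\|_s:=\left(\|\CT^{s/2}u\|_{L^2}^2+\|u\|_{L^2}^2\right)^{1/2}.$$
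The question of how fast Sobolev norms can grow along a Hamiltonian flow goes back to Bourgain \cite{Bou}. For the perturbed QHO, unbounded solutions have been found in two ways.
\begin{itemize}
\item Reduction to a normal form gives polynomial and exponential rates \cite{BGMR,LZZ,LLZ22}. The rates of reducible quadratic Hamiltonians are classified in \cite{LLZ25}.
\item The perturbation can be designed to force growth. Delort \cite{Del} and Maspero \cite{Mas} used time-periodic operators of order zero, and Faou and Rapha\"el \cite{FR} used a potential that decays in time.
\end{itemize}

\subsubsection{Classical-quantum correspondence}

We attach to (\ref{pde}) the affine system
\begin{equation}\label{ode}
\dot z=\CA(t)z+\ell(t),\qquad z\in\R^{2n},
\end{equation}
and define the matrix $W(t)$ by $\dot W=\CA W$, $W(t_0)=\I_{2n}$. Vectors carry the Euclidean norm $|\cdot|$, and matrices the Frobenius norm $\|\cdot\|$.

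\begin{thm}\label{thm-corr}
Let $s\geq0$, let $\psi$ solve (\ref{pde}) with $\psi(t_0)\in\CH^s\setminus\{0\}$, and let $z_*$ be any solution of (\ref{ode}). There is $C>1$, depending only on $n$, $s$, $\psi(t_0)$ and $z_*(t_0)$, such that
$$C^{-1}\leq\frac{\|\psi(t)\|_s}{(\|W(t)\|+|z_*(t)|)^s}\leq C,\qquad t\geq t_0.$$
When $\ell=0$ one may take $z_*=0$.
\end{thm}

The proof in \cite{LZ} takes the upper bound from the estimates for metaplectic operators in \cite[Proposition 3.2]{LLZ25}. It obtains the lower bound from interpolation and the spectral theory of linear combinations of the $D_j$ and $X_j$. We get both bounds together from a probability measure $\mu_u$ on phase space, whose density is the normalized square of the Wigner function of $u$. The quantum evolution pushes this measure forward by the flow of (\ref{ode}), and its moment of order $2s$ measures $\|u\|_s^2$ (Proposition \ref{prop-mom}).

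Both facts have antecedents. The transport of the Wigner function is classical \cite{Moy,Fol}. It is also known that membership in $\CH^s$ can be read from weighted integrability of the Wigner function. See \cite[Section 2.5]{DGP}, a paper that also treats its square as a probability density, and see \cite{CR1,CR2} for related norm estimates. We need a two-sided bound with no auxiliary window and with constants independent of $u$, and we prove it directly. The final compactness step is a simpler form of the one in \cite[Proposition 2.3]{LZ}.

\subsubsection{Construction for a prescribed growth rate}

In dimension one, consider
\begin{align}
\frac1\ri\partial_tu&=\frac12\left(D^2+(1+\phi_f(t))X^2\right)u,\label{free}\\
\frac1\ri\partial_tu&=\frac12\left(D^2+(1+\phi_f(t))X^2\right)u+a\sin(t)Xu,\qquad a\in\R\setminus\{0\}.\label{forced}
\end{align}
We write $F\lesssim G$ if $F\leq CG$ for some constant $C$, and $F\simeq G$ if $F\lesssim G\lesssim F$. In statements about these two equations, $C$ may depend on $f$, $a$, $s$ and the initial time and datum, but never on $t$.

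\begin{thm}\label{thm-mono}
Let $t_0>0$, and let $f\in C^1([t_0,\infty[)$ be positive and non-decreasing, with $f'/f\to0$ at infinity. There is a smooth real function $\phi_f$, tending to $0$ at infinity, such that the following holds for all $s>0$ and $u(t_0)\in\CH^s\setminus\{0\}$.
\begin{enumerate}
\item The solution of (\ref{free}) satisfies
\begin{equation}\label{growth}
\|u(t)\|_s\simeq f(t)^{s/2},\qquad t\geq t_0.
\end{equation}
\item The solution of (\ref{forced}) satisfies
\begin{equation}\label{growth-forced}
\|u(t)\|_s\simeq f(t)^{s/2}\left(1+\int_{t_0}^tf(\tau)^{-1/2}\,d\tau\right)^s,\qquad t\geq t_0.
\end{equation}
In particular, if $tf'(t)/f(t)\leq\kappa$ on $[t_0,\infty[$ for some $0<\kappa<2$, then $\|u(t)\|_s\simeq t^s$ for $t\geq t_0$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem-compare}
In \cite{LZ}, $f$ is also required to be $C^2$ and unbounded, with $f'/f$ non-increasing. The perturbation found there is a different one. It is continuous, and it is shown to decay under the further condition $f''/f\to0$. Part (2) is proved there only in the case $\kappa<2$. For $f(t)=t^2$, formula (\ref{growth-forced}) gives the rate $(t\log t)^s$ at infinity.
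\end{remark}

The rate may also oscillate.

\begin{thm}\label{thm-osc}
Let $f(t)=t^{1/3}\left(1+\log(t)\sin^2\sqrt t\right)$ for $t\geq e$. There is a smooth real function $\phi_f$, tending to $0$ at infinity, such that the solution of (\ref{free}) satisfies (\ref{growth}) for all $s>0$, $t_0\geq e$ and $u(t_0)\in\CH^s\setminus\{0\}$. If $c_0^{-1}$ and $c_0$ are the lower and upper constants in (\ref{growth}), then
$$\liminf_{t\to\infty}\frac{\|u(t)\|_s}{t^{s/6}}\quad\text{and}\quad\limsup_{t\to\infty}\frac{\|u(t)\|_s}{t^{s/6}\log(t)^{s/2}}\quad\text{belong to }[c_0^{-1},c_0].$$
\end{thm}

Both theorems come from one construction, Theorem \ref{thm-abs}. As in \cite{LZ}, and following an idea of von Neumann and Wigner \cite{NW}, we choose a classical solution first and compute the potential from it. The amplitude chosen in \cite{LZ} is $\exp\int(f'/f)\cos^2$, which leads to a series of estimates on oscillatory integrals. We instead join the values $f(k\pi)$, $k\in\Z$, by copies of one symmetric step. The fundamental matrix is then exactly diagonal at the times $k\pi$, with the required entries. Symmetric time intervals were used to design exact squeezing operations by Mielnik and Fuentes \cite{MF}.

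\section{Preliminaries}

Let $\CF u=\hat u$ be the unitary Fourier transform, with kernel $(2\pi)^{-n/2}e^{-\ri\la x,\xi\ra}$, and let $\CS$ be the Schwartz space. We use the standard equivalence \cite{Shu,BCG}
\begin{equation}\label{norm}
\|u\|_s^2\simeq\|u\|_{L^2}^2+\int|x|^{2s}|u(x)|^2\,dx+\int|\xi|^{2s}|\hat u(\xi)|^2\,d\xi,\qquad u\in L^2(\R^n).
\end{equation}
Its constants depend only on $n$ and $s$, and both sides are infinite when $u\notin\CH^s$.

\subsection{Schr\"odinger and metaplectic representations}

We recall the textbook facts that we need from \cite[Chapters 1 and 4]{Fol}, with the factors $2\pi$ scaled out. For $v=(p,q)\in\R^{2n}$, the unitary operator $\rho(v)=e^{\ri\la v,Z\ra}$ is given by
\begin{equation}\label{rho}
(\rho(v)u)(x)=e^{\ri\la q,x\ra+\frac\ri2\la p,q\ra}u(x+p).
\end{equation}
The product $\rho(v)\rho(v')$ equals $\rho(v+v')$ up to a scalar of modulus one.

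The metaplectic representation $\CM$ is a unitary representation on $L^2(\R^n)$ of the connected double cover of $\mathrm{Sp}(n,\R)$, and it acts smoothly on $\CS$. We write $\CM(A)$ for either of the two operators above $A\in\mathrm{Sp}(n,\R)$. Along a path of matrices starting at $\I_{2n}$, we make the continuous choice starting at the identity. For $\CB\in\mathrm{sp}(n,\R)$,
\begin{equation}\label{meta}
\CM(A)\rho(v)\CM(A)^{-1}=\rho(Av),\qquad \frac{d}{d\tau}\Big|_{\tau=0}\CM(e^{\tau\CB})=\ri\CQ_\CB(Z)\quad\text{on }\CS.
\end{equation}
The parity operator $(Pu)(x)=u(-x)$ commutes with the generators $\CQ_\CB(Z)$, and hence with every $\CM(A)$.

\subsection{The Wigner function}

Following Grossmann and Royer \cite{Gro,Roy}, for $z=(p,q)\in\R^{2n}$ we put $P_z:=\rho(z)P\rho(z)^{-1}=\rho(2z)P$ and
\begin{equation}\label{wigner}
w_u(z):=(P_zu,u)_{L^2}=\int e^{2\ri\la q,y\ra}\,u(-p-y)\,\overline{u(-p+y)}\,dy.
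\end{equation}
Up to a constant factor, this is the Wigner function of $u$ at position $-p$ and momentum $q$. For $\|u\|_{L^2}=1$, define
$$d\mu_u(z):=(2/\pi)^n|w_u(z)|^2\,dz.$$

Let $V=e^{\ri\gamma}\CM(A)\rho(v)$ with $\gamma\in\R$. By (\ref{meta}), $V\rho(z)$ is a scalar multiple of $\rho(A(z+v))\CM(A)$. Hence $VP_zV^{-1}=P_{A(z+v)}$, that is, $w_{Vu}(A(z+v))=w_u(z)$. Since $\det A=1$,
\begin{equation}\label{cov}
\mu_{Vu}\text{ is the image of }\mu_u\text{ under the map }z\mapsto A(z+v).
\end{equation}

\begin{prop}\label{prop-mom}
If $\|u\|_{L^2}=1$, then $\mu_u$ is a probability measure, and for $s>0$,
$$\|u\|_s^2\simeq1+\int|z|^{2s}\,d\mu_u(z),$$
with constants depending only on $n$ and $s$.
\end{prop}

\begin{proof}
Put $d\nu=|u(x)|^2dx$ and $m(x,x')=(x+x')/2$. Apply Plancherel's theorem in $q$ to (\ref{wigner}), and then substitute $(x,x')=(-p-y,-p+y)$. For every measurable $G\geq0$, this gives
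$$\int G(-p)\,d\mu_u(p,q)=\iint G(m(x,x'))\,d\nu(x)\,d\nu(x').$$
Taking $G=1$ shows that $\mu_u$ has mass one.

As in the usual symmetrization arguments of probability theory, we compare a point with midpoints:
$$|m(x,x')|\leq\max(|x|,|x'|),\qquad x=m(x,x')+m(x,x'')-m(x',x'').$$
Taking $2s$-th powers of the norms and integrating against $\nu\otimes\nu\otimes\nu$, we get
$$\frac12\int|p|^{2s}\,d\mu_u\leq\int|x|^{2s}\,d\nu\leq3^{2s+1}\int|p|^{2s}\,d\mu_u.$$

The operator $\CF$ commutes with $P$, and $\CF\rho(p,q)=\rho(-q,p)\CF$. Therefore $w_{\hat u}(-q,p)=w_u(p,q)$. The same inequalities applied to $\hat u$ thus compare $\int|q|^{2s}d\mu_u$ with $\int|\xi|^{2s}|\hat u|^2d\xi$. Adding the two comparisons and using (\ref{norm}) completes the proof.
\end{proof}

\section{Generalized reducibility -- Proof of Theorem \ref{thm-red}}

Since $\CA(t)\in\mathrm{sp}(n,\R)$, the matrix $W(t)$ is symplectic. Set
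$$v(t):=\int_{t_0}^tW^{-1}\ell\,d\tau,\qquad\gamma(t):=\int_{t_0}^t\left(c-\tfrac12\la v,\J_n\dot v\ra\right)d\tau,$$
and define the unitary operators
\begin{equation}\label{prop}
S(t):=e^{\ri\gamma(t)}\CM(W(t))\rho(v(t)).
\end{equation}
Differentiating (\ref{rho}) and (\ref{meta}), we have on $\CS$
\begin{gather*}
\partial_t\rho(v)=\ri\left(\la\dot v,Z\ra+\tfrac12\la v,\J_n\dot v\ra\right)\rho(v),\qquad
\partial_t\CM(W)=\ri\CQ_{\CA}(Z)\CM(W),\\
\CM(W)\la\dot v,Z\ra=\la W\dot v,Z\ra\CM(W)=\la\ell,Z\ra\CM(W).
\end{gather*}
Hence $\partial_tS=\ri HS$ on $\CS$ for almost every $t$, and $S(t_0)$ is the identity. By density, $\psi(t)=S(t)\psi(t_0)$ is a weak solution of (\ref{pde}) in $C^0([t_0,\infty[,L^2)$. It is the only one, because for any such solution and any $h\in\CS$ the product $(\psi(t),S(t)h)_{L^2}$ is constant. Theorem \ref{thm-red} follows with
$$\CU(t):=S(t)e^{-\ri(t-t_0)\CT}.\eqno\qed$$

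\section{Growth rate of Sobolev norms}

\begin{proof}[Proof of Theorem \ref{thm-corr}]
The case $s=0$ is conservation of the $L^2$ norm. Let $s>0$, normalize $\|\psi(t_0)\|_{L^2}=1$, and put $\mu=\mu_{\psi(t_0)}$ and $z_0=z_*(t_0)$. By (\ref{prop}) and (\ref{cov}), $\mu_{\psi(t)}$ is the image of $\mu$ under the flow of (\ref{ode}), namely
$$z\longmapsto W(t)(z+v(t))=W(t)(z-z_0)+z_*(t).$$
Proposition \ref{prop-mom} therefore gives
$$\|\psi(t)\|_s^2\simeq1+N(W(t),z_*(t)),\qquad N(B,b):=\int|B(z-z_0)+b|^{2s}\,d\mu(z).$$

Consider $N$ on the finite-dimensional space $\R^{2n\times2n}\times\R^{2n}$. It is homogeneous of degree $2s$. It is finite and continuous by dominated convergence, since $\mu$ has a finite moment of order $2s$. It is positive away from the origin, because $\mu$ has a density and a non-zero affine map vanishes only on a null set. Compactness of the unit sphere now gives $N(B,b)\simeq(\|B\|+|b|)^{2s}$. Finally, $\det W(t)=1$ implies $\|W(t)\|\geq1$, so the term $1$ can be absorbed.
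\end{proof}

Equations (\ref{free}) and (\ref{forced}) correspond to
$$\CA(t)=\begin{pmatrix}0&1\\-1-\phi_f(t)&0\end{pmatrix},\qquad \ell(t)=\begin{pmatrix}0\\a\sin t\end{pmatrix},$$
with $a=0$ for (\ref{free}). Writing $z=(y,y')$, the system (\ref{ode}) becomes
\begin{equation}\label{hill}
y''+(1+\phi_f(t))y=a\sin t.
\end{equation}
The next result contains \cite[Theorem 4.1]{LZ}, where $f$ is $C^2$, $f'/f$ is bounded, and two oscillatory integrals are also assumed to be bounded.

\begin{thm}\label{thm-abs}
Let $f:[t_0,\infty[\,\to\R$ satisfy
\begin{equation}\label{slow}
\inf f>0,\qquad\sup_{|t-t'|\leq\pi}\frac{f(t)}{f(t')}<\infty.
\end{equation}
There is a bounded $\phi_f\in C^\infty(\R,\R)$ such that, for all $s>0$, $t_1\geq t_0$ and $u(t_1)\in\CH^s\setminus\{0\}$, the solution of (\ref{free}) satisfies $\|u(t)\|_s\simeq f(t)^{s/2}$ for $t\geq t_1$. If moreover $f(t+\pi)/f(t)\to1$ as $t\to\infty$, then $\phi_f(t)\to0$.
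\end{thm}

\begin{proof}
Extend $f$ to $\R$ by the value $f(t_0)$, and put $f_k=f(k\pi)$. Fix a smooth function $\chi:[0,\pi]\to[0,1]$ that vanishes near $0$ and satisfies $\chi(\pi-\tau)=1-\chi(\tau)$. Define
$$g(k\pi+\tau):=f_k+(f_{k+1}-f_k)\chi(\tau),\qquad k\in\Z,\quad0\leq\tau\leq\pi.$$
Then $g$ is smooth, $g=f_k$ near $k\pi$, and $g\simeq f$ by (\ref{slow}). The function
$$y_-(t):=g(t)^{-1/2}\sin t$$
solves (\ref{hill}) with $a=0$ if we take
$$\phi_f:=\frac{g''}{2g}-\frac34\left(\frac{g'}{g}\right)^2+\frac{g'}{g}\cot t.$$
This $\phi_f$ is smooth, since $g'$ vanishes near the poles of $\cot$. On $[k\pi,(k+1)\pi]$ we have $|\phi_f|\lesssim|f_{k+1}/f_k-1|$, uniformly in $k$. So $\phi_f$ is bounded, and it tends to $0$ if $f_{k+1}/f_k\to1$.

A second solution is
$$y_+(t):=g(t)^{1/2}\cos t-K(t)y_-(t),\qquad K(t):=\int_0^tg'(\tau)\cot\tau\,d\tau.$$
Indeed, outside $\pi\Z$ we have $(y_+/y_-)'=(g\cot t-K)'=-y_-^{-2}$, which is the formula for reduction of order. The equation then holds on $\pi\Z$ by continuity.

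About the point $\pi/2$, the function $\chi'$ is even and $\cot$ is odd. Hence $\int_0^\pi\chi'\cot=0$, and $K$ vanishes near $\pi\Z$. The columns $Y_\pm=(y_\pm,y_\pm')$ therefore form a fundamental matrix $Y=(Y_+,Y_-)$ with
$$Y(k\pi)=(-1)^k\begin{pmatrix}f_k^{1/2}&0\\0&f_k^{-1/2}\end{pmatrix},\qquad\det Y\equiv1.$$
Since $\phi_f$ is bounded, Gronwall's inequality shows that the length of a solution changes by at most a fixed factor in time $\pi$. Thus
\begin{equation}\label{size}
|Y_+(t)|\simeq f(t)^{1/2},\qquad|Y_-(t)|\simeq f(t)^{-1/2}.
\end{equation}
As $\inf f>0$, the matrix $W(t)=Y(t)Y(t_1)^{-1}$ satisfies $\|W(t)\|\simeq f(t)^{1/2}$. Theorem \ref{thm-corr}, with initial time $t_1$, finishes the proof.
\end{proof}

\begin{remark}
Up to $\simeq$, there are no other rates. Replace $\phi_f$ in (\ref{free}) by any bounded continuous real $\phi$. By Theorem \ref{thm-corr}, (\ref{growth}) holds with $f=\|W\|^2$, and this $f$ satisfies (\ref{slow}) by Gronwall's inequality. If $\phi\to0$, then $W(t+\pi)W(t)^{-1}\to-\I_2$, so $f(t+\pi)/f(t)\to1$.
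\end{remark}

Integrating $(\log f)'$ shows that all the hypotheses of Theorem \ref{thm-abs}, including the last one, hold whenever
\begin{equation}\label{easy}
f\in C^1([t_0,\infty[),\qquad\inf f>0,\qquad f'/f\to0\ \text{ at infinity}.
\end{equation}

\subsection{Monotone growth -- Proof of Theorem \ref{thm-mono}}

Here (\ref{easy}) holds, so Theorem \ref{thm-abs} gives a smooth decaying $\phi_f$ and part (1).

For part (2), put $I(t)=\int_{t_0}^tf^{-1/2}\,d\tau$. Variation of constants gives the solution $z_*=a(\alpha Y_--\beta Y_+)$ of (\ref{ode}), where
$$\alpha(t)=\int_{t_0}^ty_+\sin\tau\,d\tau,\qquad\beta(t)=\int_{t_0}^ty_-\sin\tau\,d\tau=\int_{t_0}^tg^{-1/2}\sin^2\tau\,d\tau\geq0.$$
We have $1+\beta\simeq1+I$. To see this, cut $[t_0,t]$ into intervals of length $\pi$ and one shorter interval. On each full interval, $g\simeq f$ is constant up to a fixed factor and $\sin^2$ has mean $1/2$. The short interval contributes $O(1)$ to both integrals.

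By (\ref{size}) and the monotonicity of $f$,
$$|\alpha|\,|Y_-|\lesssim t-t_0\leq f^{1/2}I,\qquad\beta\,|Y_+|\lesssim f^{1/2}I.$$
In the other direction, $|a|\beta=|\det(z_*,Y_-)|\leq|z_*|\,|Y_-|$. Therefore
$$f^{1/2}\beta\lesssim|z_*|\lesssim f^{1/2}I.$$
Adding $\|W\|\simeq f^{1/2}$ gives $\|W\|+|z_*|\simeq f^{1/2}(1+I)$, and Theorem \ref{thm-corr} yields (\ref{growth-forced}).

If $tf'/f\leq\kappa<2$, then $1\leq f(t)/f(\tau)\leq(t/\tau)^\kappa$ for $t_0\leq\tau\leq t$. Consequently
$$1\lesssim f(t)^{1/2}\lesssim t,\qquad t-t_0\leq f(t)^{1/2}I(t)\leq\int_0^t\left(\frac t\tau\right)^{\kappa/2}d\tau=\frac{t}{1-\kappa/2}.$$
So $f^{1/2}(1+I)\simeq t$ on $[t_0,\infty[$, and $\|u(t)\|_s\simeq t^s$.\qed

\subsection{Oscillatory growth -- Proof of Theorem \ref{thm-osc}}

Write $f=t^{1/3}G$ with $G(t)=1+\log(t)\sin^2\sqrt t$. On $[e,\infty[$ we have $G\geq1$ and $|G'|\leq t^{-1}+t^{-1/2}\log t$, so (\ref{easy}) holds. Theorem \ref{thm-abs} gives a single smooth decaying $\phi_f$ for which (\ref{growth}) holds from every initial time $t_0\geq e$. The last assertion follows from (\ref{growth}), since $\liminf G=1$ and $\limsup G(t)/\log t=1$ as $t\to\infty$.\qed

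\end{document}
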